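\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dic}{Dic}

\begin{document}

\title[Cyclic and non-abelian fundamental groups]
{Derived equivalent Calabi--Yau threefolds with cyclic and non-abelian
fundamental groups}
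\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Calabi--Yau threefold with non-abelian fundamental group can be
derived equivalent to one with cyclic fundamental group. The two threefolds are
free quotients of Schoen's fibre products by the dicyclic and the cyclic group
of order $12$. We build the Fourier--Mukai kernel from equivariant sheaves on an
elliptic modular surface, and we compare the two Brauer groups.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Two smooth complex projective varieties are Fourier--Mukai partners if their
bounded derived categories of coherent sheaves are equivalent. It is a basic
problem to decide which properties of the fundamental group such partners share.
They have the same first Betti number \cite{PS}, but the groups themselves may
differ. Bak \cite{Ba} and Schnell \cite{Sch} proved that a simply connected
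Calabi--Yau threefold of Gross and Popescu \cite{GP} is a partner of its
quotient by $(\mZ/8)^2$. Hosono and Takagi \cite{HT} obtained partners with the
groups $\mZ/2$ and $1$. In these examples both groups are abelian. Calabi--Yau
threefolds with non-abelian fundamental group also exist \cite{Be2,BH,BCD}, and
one may ask whether the derived category tells them apart from those with
abelian fundamental group. In this paper we show that it does not. We find
partners with the groups
\[
\mZ/12\qquad\text{and}\qquad
\Dic_3=\langle a,g\mid a^3=g^4=1,\ gag^{-1}=a^{-1}\rangle .
\]
As far as we know, these are the first Fourier--Mukai partners of which exactly
one has an abelian fundamental group.

In Section 2, we describe the threefolds. They are quotients of Schoen's fibre
products \cite{Sc} of two copies of the elliptic modular surface $B$ for
$\Gamma_1(6)$. Quotients of Schoen's threefolds by these two groups already
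appear in the work of Braun, Candelas and Davies \cite{BCD} and of Candelas and
Constantin \cite{CC}. What is new here is the equivalence between them.

In Section 3, we construct the equivalence. We first form a moduli space $M$ of
$\mZ/3$-equivariant sheaves on the fibres of $B$. This is an equivariant version
of Bridgeland's relative Jacobians \cite{Br1}, in the spirit of \cite{BKR}. As
in Mukai's duality \cite{Mu1}, tensoring by a character acts on $M$ as a
translation. Exterior products of two such sheaves descend along the {\it
diagonal} action of $\mZ/3$, and they are then parametrized by the quotient for
the {\it antidiagonal} action. Exchanging the two factors centralizes the first
action and inverts the second. This is what turns $\mZ/12$ into $\Dic_3$.

In the last section, we compare the Hodge numbers and the Brauer groups of the
two threefolds, and say which questions our construction leaves open.

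The main result is Theorem \ref{thm:main}. We work over $\mC$. A Calabi--Yau
threefold is a smooth projective threefold with trivial canonical bundle and
finite fundamental group.

\section{{\bf Two quotients of Schoen's threefolds}}

\noindent
{\bf (2-1)} {\it The modular surface}:
Let $f\colon B\to X_1(6)\cong\mP^1$ be the relatively minimal model of the
universal elliptic curve with a point of order six. It is a rational elliptic
surface with four singular fibres, of types $I_1$, $I_2$, $I_3$ and $I_6$
\cite{Be1}. In particular, all the fibres $B_p$ are reduced, and
$\omega_B\cong f^*\sO(-1)$. Let $\Sigma\subset\mP^1$ be the set of the four
critical values.

Translation by the section of order six generates a group $T\cong\mZ/6$ of
automorphisms of $B$. We write
\[
T=\langle u\rangle\times\langle t\rangle,\qquad u^3=t^2=1,\qquad
\mu=\langle u\rangle .
\]

\begin{lemma}\label{lem:components}
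The group $T$ permutes the components of each fibre transitively. If a fibre has
$m$ components, then any non-empty proper $\mu$-invariant set of its components
has $m/2$ elements.
\end{lemma}

\begin{proof}
Let $s$ be a non-zero torsion section. Suppose that it meets the $k_m$-th
component of the fibre $I_m$, where $0\le k_m<m$. The height of $s$ is zero, so
Shioda's formula \cite[Theorem 8.6]{Sh} gives
\[
\sum_{m=1,2,3,6}\frac{k_m(m-k_m)}{m}=2+2(s\cdot 0)\ge 2 .
\]
If $s$ has order two, only $I_2$ and $I_6$ can contribute, and they contribute
at most $\frac12$ and $\frac32$. Hence $k_2=1$ and $k_6=3$. If $s$ has order
three, only $I_3$ and $I_6$ can contribute, and they contribute at most
$\frac23$ and $\frac43$. Hence $k_3\ne0$ and $k_6\in\{2,4\}$.

Thus $T$ maps onto the component group $\mZ/m$ of every fibre. Since $\mu$ has
index two in $T$, it has either one orbit of components or two orbits of the
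same size.
\end{proof}

\vskip0.3cm
\noindent
{\bf (2-2)} {\it Fibre products and their quotients}:
We shall apply the following construction twice, the second time to a surface
which is not yet known to be relatively minimal. By a {\it $T$-surface} we mean
a smooth projective rational surface $S$ with the following data:
\begin{enumerate}[(i)]
\item an elliptic fibration $f_S\colon S\to\mP^1$ which has a section $0$ and is
smooth over $\mP^1\setminus\Sigma$;
\item an action of $T$ over $\mP^1$ which, on each fibre over
$\mP^1\setminus\Sigma$, is a faithful action by translations.
\end{enumerate}
The surface $B$ is a $T$-surface.

Call an involution $\sigma$ of $\mP^1$ {\it admissible} if
$\sigma(\Sigma)\cap\Sigma=\emptyset$. A general involution is admissible. For
such a $\sigma$ we put
\[
P_\sigma(S)=\{(x,y)\in S\times S\mid f_S(y)=\sigma f_S(x)\}.
\]
This variety has the automorphisms
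\begin{equation}\label{eqn:action}
g(x,y)=(ty,x),\qquad a_+(x,y)=(ux,uy),\qquad a_-(x,y)=(ux,u^{-1}y).
\end{equation}
We have $g^2(x,y)=(tx,ty)$ and $ga_\pm g^{-1}=a_\pm^{\pm1}$. Therefore
\[
G^+:=\langle a_+,g\rangle\cong\mZ/12,\qquad
G^-:=\langle a_-,g\rangle\cong\Dic_3 .
\]

\begin{proposition}\label{prop:free}
$P_\sigma(S)$ is a simply connected smooth projective threefold, and both $G^+$
and $G^-$ act freely on it.
\end{proposition}

\begin{proof}
Write $P=P_\sigma(S)$. If $(x,y)\in P$, then at least one of $x$ and $y$ lies
over $\mP^1\setminus\Sigma$. So one of the two projections $P\to S$ is a smooth
morphism at $(x,y)$, and $P$ is smooth.

The fibres $S_p\times S_{\sigma p}$ of $P\to\mP^1$ are connected, and
$p\mapsto(0(p),0(\sigma p))$ is a section. Hence $P$ is connected, and the
fundamental group of a general fibre maps onto $\pi_1(P)$
\cite[Lemma 1.5]{No}. The curve $S_p\times\{0\}$ lies in the surface
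$\{(x,0(\sigma f_S(x)))\}\cong S$, which is simply connected. The same argument
applies to $\{0\}\times S_{\sigma p}$. Thus $\pi_1(P)=1$.

The elements of prime order in $G^\pm$ are $a_\pm$, $a_\pm^{-1}$ and $g^2$. Each
of them acts on both coordinates by non-trivial elements of $T$. By (ii), it
moves any coordinate which lies over $\mP^1\setminus\Sigma$. So the actions are
free.
\end{proof}

We now take $S=B$ and define
\[
X^+_\sigma=P_\sigma(B)/G^+,\qquad X^-_\sigma=P_\sigma(B)/G^- .
\]

\begin{proposition}\label{prop:CY}
$X^+_\sigma$ and $X^-_\sigma$ are Calabi--Yau threefolds, with fundamental
groups $\mZ/12$ and $\Dic_3$ respectively.
\end{proposition}

\begin{proof}
The fundamental groups are given by Proposition \ref{prop:free}. The divisor
$P=P_\sigma(B)$ is the pull-back of the graph of $\sigma$, so it is
anticanonical in $B\times B$. Hence $\omega_P$ is trivial. Simple connectedness
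and Serre duality give $h^1(\sO_P)=h^2(\sO_P)=0$ and $\chi(\sO_P)=0$. The same
three equalities then hold on the free quotients. So each quotient carries a
non-zero holomorphic $3$-form. This form vanishes nowhere, because its pull-back
to $P$ vanishes nowhere.
\end{proof}

\section{{\bf Equivariant sheaves and the derived equivalence}}

When a finite group $H$ acts on a smooth projective variety, we write $\Hom_H$
and $\Ext^i_H$ for the invariant parts of the corresponding groups between
equivariant sheaves. We put $\chi_H(A,A')=\sum(-1)^i\dim\Ext^i_H(A,A')$ and
$\chi_H(A)=\chi_H(\sO,A)$. Without a subscript, $\chi$ is the ordinary Euler
characteristic.

\vskip0.3cm
\noindent
{\bf (3-1)} {\it Descent of families}:
We use the following form of the standard argument for the existence of a
universal sheaf (cf.\ \cite[Appendix 2]{Mu2}).

\begin{lemma}\label{lem:descent}
Let a finite group $H$, possibly trivial, act on a smooth projective variety
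$Z$. Let $e\colon R'\to R$ be a surjective \'etale morphism of smooth schemes of
finite type. Let $\sF$ be an $H$-equivariant coherent sheaf on $Z\times R'$
which is flat over $R'$. Assume that
\begin{enumerate}[(1)]
\item $\Hom_H(\sF_r,\sF_r)=\mC$ for all $r\in R'$;
\item $\sF_r\cong\sF_{r'}$ equivariantly whenever $e(r)=e(r')$;
\item some class $w$ in the equivariant Grothendieck group of $Z$ satisfies
$\chi_H(w\otimes\sF_r)=1$ for all $r\in R'$.
\end{enumerate}
Then there is an equivariant coherent sheaf $\sG$ on $Z\times R$, flat over $R$,
such that $\sG_{e(r)}\cong\sF_r$ for all $r\in R'$.
\end{lemma}

\begin{proof}
Write $w$ as a difference of two equivariant vector bundles. Let $q$ denote the
projection to the parameter space, and put
\[
\lambda(\sF)=\det\big(Rq_*(w\otimes\sF)^H\big),\qquad
\sF^0=\sF\otimes q^*\lambda(\sF)^{-1}.
\]
By (3), multiplication by a unit $c$ of the parameter space induces
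multiplication by $c$ on $\lambda(\sF)$. It therefore induces the identity on
$\sF^0$.

Let $\sF_1$ and $\sF_2$ be the two pull-backs of $\sF$ to the smooth scheme
$R''=R'\times_RR'$. By (1) and (2), the space of equivariant homomorphisms
between their fibres has dimension one at every point of $R''$. By Grauert's
theorem, $q_*\mathcal{H}om(\sF_1,\sF_2)^H$ is then a line bundle whose formation
commutes with base change. So, locally on $R''$, there is an isomorphism
$\sF_1\to\sF_2$, and it is unique up to a unit.

The induced isomorphism $\sF_1^0\to\sF_2^0$ does not depend on this unit. Hence
it is globally defined, and for the same reason it satisfies the cocycle
condition. By \'etale descent, $\sF^0$ is the pull-back of a sheaf $\sG$ as
required.
\end{proof}

\vskip0.3cm
\noindent
{\bf (3-2)} {\it A moduli space of equivariant sheaves on $B$}:
Fix an ample line bundle $\ell$ on $B$ which is pulled back from $B/T$. By Lemma
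\ref{lem:components}, it has the same degree on all the components of a given
fibre. The slope of a pure one-dimensional sheaf $U$ is
$\chi(U)/(\ell\cdot c_1(U))$. For a $\mu$-equivariant sheaf we define stability
and semistability by testing this slope on $\mu$-invariant subsheaves.

Equivariant sheaves are the modules over the skew group algebra of $\mu$, which
is a coherent sheaf of algebras on $B/\mu$. By Simpson's theorem
\cite[Theorem 4.7]{Si}, the semistable ones with a given Hilbert polynomial have
a projective moduli space, obtained as a good quotient of a parameter scheme.
Its stable locus is open, and carries a universal family \'etale locally. The
tangent space at a stable sheaf $U$ is $\Ext^1_\mu(U,U)$.

Put $B^\circ=f^{-1}(\mP^1\setminus\Sigma)$. A point $z\in B^\circ/\mu$ is a free
orbit $D_z$ in a smooth fibre $B_p$. It defines the stable equivariant sheaf
\[
U_z=\sO_{B_p}(D_z),\qquad\text{with}\quad \chi(U_z)=3,\quad \chi_\mu(U_z)=1 .
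\]
This is the pull-back of the line bundle $\sO(z)$ on the elliptic curve
$B_p/\mu$. Consequently, every equivariant line bundle of degree three on $B_p$
is isomorphic to $U_z$ for exactly one $z$.

Let $\sM$ be the moduli space which contains the sheaves $U_z$. They form a flat
family, so we have an injective morphism $B^\circ/\mu\to\sM$. We define $M$ to
be the closure of its image, with the reduced structure. It is an irreducible
projective surface.

\begin{claim}\label{claim:stable}
Every point of $M$ represents a stable sheaf whose Fitting support is a fibre of
$f$.
\end{claim}

\begin{proof}
A good quotient maps closed invariant sets to closed sets. So every point of $M$
is represented by a semistable flat limit $U$ of sheaves $U_z$. The Fitting
supports of a flat family of pure one-dimensional sheaves on $B$ form a flat
family of divisors. Hence the Fitting support of $U$ is a fibre $B_p$. Since
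$B_p$ is reduced, $U$ has rank one on each of its $m$ components.

Suppose that $0\ne U'\subsetneq U$ is an invariant subsheaf of the same slope.
Its support is an invariant union of $k$ components, and $\chi(U')=3k/m$. If
$k=m$, then $U/U'$ has finite length and Euler characteristic zero, so $U'=U$.
Thus $k<m$. Lemma \ref{lem:components} now gives $\chi(U')=3/2$, which is
absurd.
\end{proof}

We write $U_m$ for the sheaf which corresponds to a point $m\in M$. Taking
Fitting supports defines a morphism $f_M\colon M\to\mP^1$. Fix a non-trivial
character $\kappa$ of $\mu$.

\begin{proposition}\label{prop:M}
\begin{enumerate}[(1)]
\item $\Hom_\mu(U_m,U_m)=\mC$, and $\Ext^i_\mu(U_m,U_{m'})=0$ for all $i$ if
$m\ne m'$.
\item $M$ is a $T$-surface for the fibration $f_M$ and the action given by
\begin{equation}\label{eqn:Maction}
U_{um}\cong U_m\otimes\kappa,\qquad U_{tm}\cong t_*U_m .
\end{equation}
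\item The sheaves $U_m$ are the fibres of an equivariant sheaf $\sU$ on
$B\times_{\mP^1}M$ which is flat over $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The natural linearization of $\omega_B\cong f^*\sO(-1)$ differs from the
pulled-back one by a character. This character is trivial, since a translation
acts trivially on the $1$-forms and on the normal bundle of a smooth fibre. So
$U_m\otimes\omega_B\cong U_m$ equivariantly, and Serre duality gives
\[
\Ext^2_\mu(U_m,U_{m'})\cong\Hom_\mu(U_{m'},U_m)^\vee .
\]
By stability, $\Hom_\mu(U_m,U_{m'})$ is $\mC$ for $m=m'$ and zero otherwise. The
number $\chi_\mu(U_m,U_{m'})$ is constant on $M\times M$, and it is zero when
the supports are disjoint. Therefore $\Ext^1_\mu(U_m,U_{m'})$ is zero for
$m\ne m'$, and has dimension two for $m=m'$.

(2) By the last computation, the tangent space of $\sM$ has dimension two at
each point of the surface $M$. So $M$ is smooth. If $f_M(m)=p\notin\Sigma$, then
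$U_m$ is an equivariant line bundle of degree three on $B_p$. Hence
$B^\circ/\mu\to f_M^{-1}(\mP^1\setminus\Sigma)$ is a bijective morphism of
smooth varieties, and so it is an isomorphism. It follows that $f_M$ is an
elliptic fibration with a section, smooth over $\mP^1\setminus\Sigma$. The
surface $M$ is dominated by $B$, so it is rational.

The operations $\otimes\,\kappa$ and $t_*$ preserve stability and Hilbert
polynomials, and they permute the sheaves $U_z$. They thus define commuting
automorphisms of $M$ over $\mP^1$, which give the action (\ref{eqn:Maction}).
For $p\notin\Sigma$ we have $M_p=\Pic^1(B_p/\mu)$. On this curve, $u$ is the
tensor product with the line bundle attached to $\kappa$ and to the connected
\'etale cover $B_p\to B_p/\mu$. This line bundle has order three. The element
$t$ acts as the translation by the image in $B_p/\mu$ of a point of order two.
This image is non-zero because $\mu$ has odd order. So $T$ acts faithfully by
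translations on $M_p$.

(3) Apply Lemma \ref{lem:descent} to the \'etale local universal families, with
$w=\sO_B$. This is allowed because $\chi_\mu(U_m)=1$. The resulting sheaf on
$B\times M$ is annihilated by its Fitting ideal, which is the ideal of
$B\times_{\mP^1}M$.
\end{proof}

\vskip0.3cm
\noindent
{\bf (3-3)} {\it Sheaves on the cyclic quotient}:
Fix an admissible involution $\sigma$, and abbreviate
\[
P=P_\sigma(B),\qquad X=P/G^+=X^+_\sigma,\qquad
P'=P_\sigma(M),\qquad Y=P'/G^- .
\]
By Propositions \ref{prop:free} and \ref{prop:M}, $Y$ is a smooth projective
threefold with $\pi_1(Y)\cong\Dic_3$. The quotient map $\pi\colon P\to X$
factors as
\[
P\longrightarrow Q:=P/\langle a_+\rangle\xrightarrow{\ \nu\ }X ,
\]
where $\nu$ is an \'etale cyclic cover of degree four whose group is generated
by $g$.

For $y=(m_1,m_2)\in P'$ and $p=f_M(m_1)$, consider the sheaf
\[
V_y=U_{m_1}\boxtimes U_{m_2}\quad\text{on}\quad B_p\times B_{\sigma p}\subset P .
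\]
We give it the diagonal action of $\mu$, which covers $a_+$. Since $a_+$ acts
freely on $P$, the sheaf $V_y$ descends to a sheaf $\overline V_y$ on $Q$. We
define
\[
W_y=\nu_*\overline V_y .
\]
These operations can be applied to the restriction of $\sU\boxtimes\sU$ to
$P'\subset M\times M$. So the $W_y$ form a flat family of sheaves on $X$,
parametrized by $P'$.

By (\ref{eqn:action}) and (\ref{eqn:Maction}), there are isomorphisms of
$\mu$-equivariant sheaves
\begin{equation}\label{eqn:invariance}
\begin{aligned}
V_{a_-y}&\cong(U_{m_1}\otimes\kappa)\boxtimes(U_{m_2}\otimes\kappa^{-1})
\cong V_y,\\
V_{gy}&\cong t_*U_{m_2}\boxtimes U_{m_1}\cong g_*V_y .
\end{aligned}
\end{equation}
Hence the isomorphism class of $W_y$ depends only on the $G^-$-orbit of $y$.

\begin{lemma}\label{lem:V}
We have $\Hom_Q(\overline V_y,\overline V_y)=\mC$. If
$y'\notin\langle a_-\rangle y$, then $\Ext^i_Q(\overline V_y,\overline V_{y'})=0$
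for all $i$.
\end{lemma}

\begin{proof}
The groups in question are the groups $\Ext^i_\mu(V_y,V_{y'})$, computed on $P$.
We first compute on $B\times B$. Let $\iota\colon P\to B\times B$ be the
inclusion, and write $y'=(m_1',m_2')$. Apply the K\"unneth formula and decompose
both factors into eigenspaces for $\mu$. This gives
\[
\Ext^*_\mu(\iota_*V_y,\iota_*V_{y'})\cong
\bigoplus_{j\in\mZ/3}
\Ext^*_\mu(U_{u^jm_1},U_{m_1'})\otimes\Ext^*_\mu(U_{u^{-j}m_2},U_{m_2'}).
\]
By Proposition \ref{prop:M} (1), the $j$-th summand vanishes unless
$y'=a_-^jy$. Suppose that $y'=y$. Since $a_-$ acts freely on $P'$, only $j=0$
contributes, and the part of degree zero is $\mC$. The functor $\iota_*$ is
fully faithful on sheaves, so this proves the first assertion.

Now suppose that $y'\notin\langle a_-\rangle y$. Then the whole sum vanishes,
and by adjunction $\Ext^*_\mu(L\iota^*\iota_*V_y,V_{y'})=0$. Since $P$ is a
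divisor, there is an equivariant exact triangle
\[
V_y\otimes\sO_P(-P)[1]\longrightarrow L\iota^*\iota_*V_y\longrightarrow V_y .
\]
The ideal of $P$, with its linearization, is pulled back from
$\mP^1\times\mP^1$. So it is equivariantly trivial on $B_p\times B_{\sigma p}$,
and the first term of the triangle is $V_y[1]$. We obtain
$\Ext^i_\mu(V_y,V_{y'})\cong\Ext^{i-2}_\mu(V_y,V_{y'})$ for all $i$. These
groups vanish for $i<0$, and hence for all $i$.
\end{proof}

\begin{proposition}\label{prop:W}
We have $\Hom_X(W_y,W_y)=\mC$. If $y'\notin G^-y$, then
$\Ext^i_X(W_y,W_{y'})=0$ for all $i$.
\end{proposition}

\begin{proof}
By (\ref{eqn:invariance}),
\begin{equation}\label{eqn:pullback}
\nu^*W_y\cong\bigoplus_{k=0}^3g^k_*\overline V_y
\cong\bigoplus_{k=0}^3\overline V_{g^ky}.
\end{equation}
Adjunction then gives
\[
\Ext^i_X(W_y,W_{y'})\cong
\bigoplus_{k=0}^3\Ext^i_Q(\overline V_{g^ky},\overline V_{y'}).
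\]
Since $G^-$ acts freely on $P'$, the four points $g^ky$ lie in four different
$\langle a_-\rangle$-orbits. The union of these orbits is $G^-y$. Both
assertions now follow from Lemma \ref{lem:V}.
\end{proof}

\vskip0.3cm
\noindent
{\bf (3-4)} {\it Construction of the Fourier--Mukai kernel}:
It remains to descend the family from $P'$ to $Y$. A priori this is obstructed
by a Brauer class on $Y$.

\begin{proposition}\label{prop:kernel}
There is a coherent sheaf $\sW$ on $X\times Y$, flat over $Y$, whose fibre over
the orbit $G^-y$ is $W_y$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:descent} to $P'\to Y$, with $Z=X$ and $H$ trivial.
Conditions (1) and (2) hold by Proposition \ref{prop:W} and
(\ref{eqn:invariance}). Euler characteristics are constant in the family, so for
(3) we may take $y$ general.

Since $P\to Q$ is \'etale of degree three,
\[
\chi(W_y)=\chi(\overline V_y)=\tfrac13\,\chi(U_{m_1})\,\chi(U_{m_2})=3 .
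\]
Let $C\subset P$ be the section $p\mapsto(0(p),0(\sigma p))$. By
(\ref{eqn:pullback}), $\pi^*W_y$ is a sum of four line bundles on smooth fibres
of $P\to\mP^1$. The curve $C$ meets each of these fibres transversally in one
point. By the projection formula,
\[
\chi\big([\pi_*\sO_C]\otimes W_y\big)=\chi\big([\sO_C]\otimes\pi^*W_y\big)=4 .
\]
So $w=[\pi_*\sO_C]-[\sO_X]$ satisfies (3).
\end{proof}

\begin{proposition}\label{prop:equivalence}
The integral functor $D^b(Y)\to D^b(X)$ with kernel $\sW$ is an equivalence.
\end{proposition}

\begin{proof}
We use the criterion of Bondal--Orlov \cite{BO} and Bridgeland
\cite[Theorem 1.1]{Br2}. Let $X$ and $Y$ be smooth projective varieties, and let
$\sW$ be a sheaf on $X\times Y$, flat over $Y$. The criterion says that the
integral functor is fully faithful if $\Hom(\sW_y,\sW_y)=\mC$ for all $y$, and
$\Ext^i(\sW_y,\sW_{y'})=0$ unless $y=y'$ and $0\le i\le\dim Y$. It says that the
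functor is an equivalence if moreover $\sW_y\otimes\omega_X\cong\sW_y$ for all
$y$.

In our case the first two conditions follow from Proposition \ref{prop:W} and
from $\dim X=\dim Y=3$. The last one holds because $\omega_X$ is trivial.
\end{proof}

Finally, we identify $Y$ with one of the threefolds of Section 2.

\begin{claim}\label{claim:identify}
There is a $T$-equivariant isomorphism $M\to B$ which covers an automorphism
$\rho$ of $\mP^1$ with $\rho(\Sigma)=\Sigma$.
\end{claim}

\begin{proof}
An equivalence commutes with Serre functors. So $\omega_Y$ is trivial by
Proposition \ref{prop:equivalence}, and hence so is $\omega_{P'}$. Let $E$ be a
curve in a fibre $M_p$, and let $m\in M_{\sigma p}$. Adjunction on $M\times M$
gives $K_M\cdot E=K_{P'}\cdot(E\times\{m\})=0$. Thus $M$ is a relatively minimal
rational elliptic surface, and its Euler number is $12$.

The action of $T$ gives a point of order six on the generic fibre of $f_M$. So
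this fibre, together with the action of $T$, is pulled back from $B$ by a
morphism $\rho\colon\mP^1\to X_1(6)$. The morphism $\rho$ is not constant,
because $M$ is rational. The fibres of $B$ are semistable, so the relatively
minimal model of the pull-back has Euler number $12\deg\rho$. Therefore $\rho$
is an isomorphism, and the uniqueness of relatively minimal models gives
$M\cong B$. The four critical values of $f_M$ lie in $\Sigma$, so
$\rho(\Sigma)=\Sigma$.
\end{proof}

The surface $M$ does not depend on $\sigma$, so neither does $\rho$. The claim
gives $Y\cong X^-_{\rho\sigma\rho^{-1}}$. Together with Propositions
\ref{prop:CY} and \ref{prop:equivalence}, this proves our result.

\begin{theorem}\label{thm:main}
There is an automorphism $\rho$ of $\mP^1$ preserving $\Sigma$ such that
\[
D^b(X^+_\sigma)\cong D^b(X^-_{\rho\sigma\rho^{-1}})
\]
for every admissible involution $\sigma$. The first of these Calabi--Yau
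threefolds has fundamental group $\mZ/12$, and the second has the non-abelian
fundamental group $\Dic_3$. In particular, commutativity of the fundamental
group is not a derived invariant, even among Calabi--Yau threefolds.
\end{theorem}

\section{{\bf Invariants of the two threefolds and discussion}}

In this section $X^+$ and $X^-$ denote a pair as in Theorem \ref{thm:main}.

\vskip0.3cm
\noindent
{\bf (4-1)} {\it Hodge numbers and Brauer groups}:
The two threefolds are not birational, because their fundamental groups differ.
Their Hodge numbers are those found in \cite{BCD,CC}, and the theorem determines
the ratio of the orders of their Brauer groups.

\begin{proposition}
We have $h^{1,1}(X^\pm)=h^{2,1}(X^\pm)=2$ and $|\Br(X^-)|=3\,|\Br(X^+)|$.
\end{proposition}

\begin{proof}
Let $P$ be the universal cover of $X^\pm$. Its two elliptic factors have
different sets of singular fibres, so they are not isogenous. By \cite{Sc},
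\[
H^2(P,\mQ)\cong\big(H^2(B,\mQ)\oplus H^2(B,\mQ)\big)\big/\mQ\,(F,-F),
\]
where $F$ is the class of a fibre. The space $H^2(B,\mQ)$ is spanned by the zero
section and the components of the fibres. By Lemma \ref{lem:components}, its
$T$-invariant part has dimension two. The group $\langle a_\pm,g^2\rangle$ acts
on each summand through the whole of $T$, and $g$ exchanges the two invariant
parts. Hence $h^{1,1}(X^\pm)=2$. Every fibre of $P\to\mP^1$ has a smooth
elliptic curve as a factor. So the Euler number is zero, and
$h^{2,1}(X^\pm)=2$.

Addington \cite{Ad} observed that the number $|H_1(Z,\mZ)|\cdot|\Br(Z)|$ is a
derived invariant of Calabi--Yau threefolds $Z$, being the order of the torsion
subgroup of the topological $K$-group $K^1(Z)$. In our case
$H_1(X^+,\mZ)=\mZ/12$ and $H_1(X^-,\mZ)=\mZ/4$. The second assertion follows.
\end{proof}

\vskip0.3cm
\noindent
{\bf (4-2)} {\it Discussion}:
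Both groups in Theorem \ref{thm:main} are split extensions of $\mZ/4$ by
$\mZ/3$. The equivalence preserves the subgroup and the quotient, and changes
the action of the quotient on the subgroup. This differs from the examples of
\cite{Ba,Sch,HT}, in which an abelian group disappears altogether. In
particular, $X^-$ carries irreducible flat bundles of rank two, whereas every
flat bundle on $X^+$ is a sum of line bundles.

Our construction dualizes only a finite group of translations of an abelian
fibration. It leaves the quotient group, which acts on the base, unchanged. It
therefore does not decide whether a variety with non-abelian fundamental group
can have a simply connected partner. Nor does it decide whether finiteness of
the fundamental group is a derived invariant.

\end{document}
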